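\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nn}{{\mathbb N}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}

\title{A continuum of measure equivalence classes\\ of groups of type $FP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leary proved that there are uncountably many groups of type $FP$.
We show that groups of type $FP$ represent a continuum of measure
equivalence classes, and that the same holds for $n$-dimensional
Poincar\'e duality groups for each $n\geq 4$. We deduce that there are
groups of both kinds that are not measure equivalent to any finitely
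presented group.
\end{abstract}

\section{Introduction}

All groups in this article are countable, and a {\sl Kazhdan group} is
one with property~(T). A group $G$ has type $FP$ if the trivial module
$\zz$ has a finite resolution by finitely generated projective
$\zz G$-modules. Bestvina and Brady~\cite{bb} found that such a group need
not be finitely presented, and Leary~\cite{ufp} constructed a continuum of
them. Kropholler, Leary and Soroko~\cite{kls} showed that Leary's groups
represent a continuum of quasi-isometry classes. We settle the
corresponding problem for measure equivalence, Gromov's measurable
counterpart of quasi-isometry.

The classical way to obtain uncountably many measure equivalence classes
is to use Gaboriau's theorem~\cite{gab} that measure equivalent groups
have proportional $\ell^2$-Betti numbers. A group of type $FP$ is
torsion-free and has only finitely many non-zero $\ell^2$-Betti numbers,
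so this method could succeed for such groups only by disproving the Atiyah
conjecture. Ioana and Tucker-Drob~\cite{itd} recently gave a continuum of
inequivalent torsion-free Kazhdan groups whose $\ell^2$-Betti numbers all
vanish. As far as we know, however, no uncountable family of inequivalent
groups of type $FP$ was available. Our first main result provides one.

\begin{theorem}\label{thm:main}
There are groups $J(F)$ of type $FP$ and cohomological dimension two,
indexed by the subsets $F\subseteq\nn$, such that $J(F)$ and $J(F')$ are
measure equivalent only if $F=F'$. These groups all have the same
integral homology and the same $\ell^2$-Betti numbers.
\end{theorem}

The dimension is least possible, since groups of cohomological dimension
one are free.

We tell the groups apart using Bowditch's taut loop length spectrum
$H(\Gamma)$ of a graph~$\Gamma$, the set of lengths of those loops that
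cannot be filled using shorter ones~\cite{bow}. A measure equivalence need
not respect word metrics, so the spectrum of a Cayley graph is of no
direct use. Instead we encode a Cayley graph $\Gamma$ of a group $G$ in
the subgroup structure of an amalgam
\[ J=(G*\langle a_1,\ldots,a_r\rangle)*_C K, \]
in which $K$ is a Kazhdan group and $C$ is free. Let $\Delta$ be the graph
whose vertices are the conjugates of $K$, two being adjacent when their
intersection is infinite. We choose $C$ so that $H(\Delta)=H(\Gamma)$.
For suitable $G$ we show that any measure equivalence between two such
amalgams induces an isomorphism between their graphs~$\Delta$.
Theorem~\ref{thm:main} is obtained by taking $G$ to be one of Leary's
groups, for which $H(\Gamma)$ was estimated in~\cite{kls}.

The use of property~(T) to locate vertex groups goes back to Adams and
Spatzier~\cite{as}, and was applied to measure equivalence of amalgams by
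Kida~\cite{kida}. Graphs of subgroups serve as invariants of measure
equivalence in the work of Horbez and Huang on right-angled Artin
groups~\cite{hh} and of Escalier and Horbez on graph products~\cite{eh}.
Sections~\ref{sec:cubes} and~\ref{sec:graphs} adapt these methods, with
full proofs. The new ingredient is the amalgam $J$, together with the
computation of $H(\Delta)$.

Our invariant is unaffected by Davis's reflection group
trick~\cite{davis}, and in the final section this gives our second main
result.

\begin{theorem}\label{thm:pd}
For each $n\geq4$ there is a continuum of $n$-dimensional Poincar\'e
duality groups, no two of which are measure equivalent. They can be taken
to be the deck groups of acyclic regular covers of a single closed
aspherical $n$-manifold.
\end{theorem}

As there are only countably many finitely presented groups, the following
is immediate.

\begin{corollary}
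For each $n\geq4$ there is an $n$-dimensional Poincar\'e duality group
that is not measure equivalent to any finitely presented group. There is
also a group of type $FP$ and cohomological dimension two with this
property.
\end{corollary}

Our method does not decide whether Leary's groups themselves represent
uncountably many measure equivalence classes.

\section{Background}

Graphs will be simplicial, but need not be connected or locally finite.
A simplicial map may collapse an edge to a vertex. Given a graph $\Gamma$
and an integer $l$, form a 2-complex $\Gamma_l$ by attaching a disc along
every edge loop of length less than $l$. Following~\cite{bow,kls}, we call
an edge loop of length $l$ {\sl taut} if it is essential in $\Gamma_l$,
and we write $H(\Gamma)$ for the set of lengths of taut loops. A
{\sl chord} of an embedded loop is an edge joining two of its vertices
that are not consecutive.

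\begin{lemma}\label{lem:taut}
Let $\Delta$ be a graph.
\begin{itemize}
\item[(a)] A taut loop in $\Delta$ has length at least three, is embedded,
and has no chord.
\item[(b)] If there is a simplicial retraction of $\Delta$ onto a subgraph
$\Gamma$, then a loop in $\Gamma$ is taut in $\Gamma$ if and only if it is
taut in $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
A loop of length at most two is null-homotopic in $\Delta$. A repeated
vertex or a chord cuts a loop into two strictly shorter loops. This
proves~(a). For~(b), the inclusion and the retraction do not increase
lengths of loops, so they extend to maps $\Gamma_l\to\Delta_l$ and
$\Delta_l\to\Gamma_l$.
\end{proof}

Next we describe what we need concerning Leary's groups. Higman's group
\[ \langle x_i,\ i\in\zz/4 \mid x_ix_{i+1}x_i^{-1}=x_{i+1}^2\rangle \]
is infinite, and its presentation 2-complex is aspherical and
acyclic~\cite{dv}. Fix a flag triangulation $L$ of this complex. Leary
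defines a group $G_L(S)$ for each $S\subseteq\zz$, together with
compatible surjections $G_L(S)\to G_L(S')$ for $S\subseteq S'$. For our
choice of $L$ they have the following properties.

\begin{theorem}[\cite{ufp}; see also {\cite[Sections 2 and 6]{kls}}]
\label{thm:leary}\hfill
\begin{itemize}
\item[(a)] $G_L(S)$ acts on a countable 3-dimensional CAT(0) cube complex.
The action is free away from the vertices, and each vertex stabilizer is
trivial or isomorphic to $\pi_1(L)$.
\item[(b)] $G_L(\emptyset)$ is the fundamental group of a finite
aspherical 2-complex. For each $S$, the cover of this complex
corresponding to the kernel of $G_L(\emptyset)\to G_L(S)$ is acyclic.
\item[(c)] If $0\in S$ then $G_L(S)$ has standard generators
$s_1,\ldots,s_r$, one for each edge of~$L$, which are respected by the
surjections. The $2r$ elements $s_i^{\pm1}$ are distinct and non-trivial.
\end{itemize}
\end{theorem}

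The covers in~(b) are the level sets at height $1/2$ in the complexes
of~(a). The last assertion in~(c) holds because there is a homomorphism to
the right-angled Artin group on $L$ under which the generator for an edge
directed from $x$ to $y$ maps to $xy^{-1}$.

Let $\Gamma(S)$ be the simplicial Cayley graph of $G_L(S)$ for the
standard generators.

\begin{theorem}[{\cite[Theorem~5.2]{kls}}]\label{thm:kls}
There are positive constants $\alpha,\beta$ and an integer $c>1$,
depending only on $L$, with the following property. For $F\subseteq\nn$
put $S(F)=\{0\}\cup\{c^{2^k}:k\in F\}$. Then $H(\Gamma(S(F)))$ meets the
interval $[\alpha c^{2^k},\beta c^{2^k}]$ if and only if $k\in F$.
In particular $H(\Gamma(S(F)))$ determines $F$.
\end{theorem}

We also fix an infinite hyperbolic Kazhdan group $K$ that is the
fundamental group of a finite aspherical 2-complex. Random groups at
densities between $1/3$ and $1/2$ give examples~\cite{oll,kk}. Like every
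non-elementary torsion-free hyperbolic group, $K$ contains a malnormal
free subgroup of each finite rank~\cite[Theorem~6.14 and
Proposition~4.33]{dgo}. Such a subgroup has infinite index, because an
infinite Kazhdan group is not virtually free.

Finally we recall measure equivalence. Measure spaces $(\Omega,m)$ will be
standard and $\sigma$-finite, actions on them will preserve the measure,
and sets and maps will be measurable. We discard invariant null sets
without comment. A {\sl fundamental domain} for an action of $B$ on
$\Omega$ is a set $D$ whose translates $bD$, for $b\in B$,
partition~$\Omega$. If $B$ has a fundamental domain, then so does any
subgroup of $B$, acting on any set that it preserves. Groups $J$ and $J'$
are {\sl measure equivalent} if they have commuting actions on a space of
non-zero measure, each with a fundamental domain of finite measure. This
is an equivalence relation, under which a group is equivalent to each of
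its finite-index subgroups.

\begin{lemma}\label{lem:count}
Suppose that $B$ acts on $\Omega$ with fundamental domain $D$, and let
$E\subseteq\Omega$.
\begin{itemize}
\item[(a)] The integral over $D$ of a non-negative $B$-invariant function
does not depend on the choice of $D$.
\item[(b)] If each point lies in $bE$ for at most $k$ elements $b\in B$,
then $m(E)\leq k\,m(D)$.
\item[(c)] If $B$ is infinite and $E$ is $B$-invariant of finite measure,
then $m(E)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For~(a), cut a second fundamental domain $D'$ into the pieces
$D'\cap b^{-1}D$ and translate them into $D$. The other two parts follow
from $m(E)=\sum_{b\in B} m(bE\cap D)$.
\end{proof}

General references are~\cite{fur} for measure equivalence, \cite{bhv} for
property~(T) and positive definite kernels, \cite{bh} for CAT(0) spaces,
and~\cite{davbook} for Coxeter groups.

\section{Fixed cubes for Kazhdan groups}\label{sec:cubes}

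From now on, a {\sl cubing} means a CAT(0) cube complex that is countable
and finite-dimensional, such as a countable tree. For groups $P$ and $B$,
a {\sl $(P,B)$-space} is a measure space with commuting actions of $P$
and~$B$, such that $P$ has a fundamental domain and $B$ has a fundamental
domain of finite measure.

The following lemma is a measurable form of the fixed point theorem of
Niblo and Reeves~\cite{nr}. For trees it is due to Adams and
Spatzier~\cite{as}.

\begin{lemma}\label{lem:cube}
Let $P$ be a Kazhdan group, let $\Omega$ be a $(P,B)$-space, and let $B$
act on a cubing~$X$. There is a $P$-invariant $B$-equivariant map from
$\Omega$ to the set of cubes of~$X$.
\end{lemma}

\begin{proof}
Any disjoint family of sets of positive measure in $\Omega$ is countable.
By exhaustion it therefore suffices to define the map on some
$(P\times B)$-invariant set of positive measure, assuming that
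$m(\Omega)>0$. Let $D$ be a fundamental domain for~$B$, and scale so that
$m(D)=1$.

The edge path metric $d$ on the vertex set $X^0$ counts separating
hyperplanes, so it is a conditionally negative definite kernel. By
Schoenberg's theorem, for each $t>0$ there are a unitary representation of
$B$ on a separable Hilbert space $\cH_t$ and an equivariant map
$\xi_t:X^0\to\cH_t$, whose image has dense span, such that
\[ \langle\xi_t(x),\xi_t(y)\rangle=e^{-td(x,y)}. \]
Let $\cL_t$ be the Hilbert space of $B$-equivariant maps
$\eta:\Omega\to\cH_t$ for which
$\|\eta\|^2=\int_D\|\eta(\omega)\|^2\,dm$ is finite. The formula
$(p\eta)(\omega)=\eta(p^{-1}\omega)$ defines a representation of $P$
on~$\cL_t$, which is unitary by Lemma~\ref{lem:count}(a).

Fix a vertex $x_0$, and define $\sigma:\Omega\to X^0$ to take the value
$bx_0$ on $bD$. Then $\eta_t=\xi_t\circ\sigma$ is a unit vector in
$\cL_t$, and for each $p\in P$,
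\[ \langle p\eta_t,\eta_t\rangle
 =\int_D e^{-td(\sigma(p^{-1}\omega),\sigma(\omega))}\,dm
 \longrightarrow 1\quad\hbox{as }t\to0. \]
By property~(T), for some $t$ there is a non-zero $P$-invariant vector
$\eta\in\cL_t$. The set on which $\eta(\omega)\neq0$ is
$(P\times B)$-invariant and has positive measure. For $\omega$ in this
set, put
\[ Q(\omega)=\Bigl\{x\in X^0 : |\langle\eta(\omega),\xi_t(x)\rangle|
 >\tfrac12\sup_{y\in X^0}|\langle\eta(\omega),\xi_t(y)\rangle|\Bigr\}. \]
The supremum is positive and finite, so $Q(\omega)$ is non-empty.
Approximating $\eta(\omega)$ by finite linear combinations of the
$\xi_t(y)$ shows that $\langle\eta(\omega),\xi_t(x)\rangle\to0$ as
$d(x_0,x)\to\infty$. Hence $Q(\omega)$ is bounded.

Since $X$ is finite-dimensional, its CAT(0) metric $d_X$ is complete. So
$Q(\omega)$ has a unique circumcentre, which is the limit of any
minimizing sequence for the function
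$z\mapsto\sup_{x\in Q(\omega)}d_X(z,x)$~\cite[II.2.7]{bh}. Such a
sequence can be chosen measurably from a countable dense subset of $X$, so
the circumcentre depends measurably on $\omega$. Send $\omega$ to the
smallest cube containing it. This map is $P$-invariant and
$B$-equivariant because $\omega\mapsto Q(\omega)$ is.
\end{proof}

We shall apply this lemma repeatedly, passing each time to the stabilizer
of a cube. Let $V$ be a countable set on which a group $J$ acts. Define
$\cC(V)$ to be the smallest class of subgroups of $J$ such that
\begin{itemize}
\item $\cC(V)$ contains the finite subgroups, and the subgroups that fix a
point of $V$;
\item $\cC(V)$ contains every subgroup that acts on some cubing with all
cube stabilizers in~$\cC(V)$.
\end{itemize}
This class is closed under conjugation.

\begin{proposition}\label{prop:locate}
Let $P$ be an infinite Kazhdan group and let $B\in\cC(V)$. Every
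$(P,B)$-space $\Omega$ admits a $P$-invariant $B$-equivariant map to $V$.
\end{proposition}

\begin{proof}
We check that the subgroups $B$ for which the conclusion holds satisfy the
two conditions defining $\cC(V)$. If $B$ fixes a point of $V$, take a
constant map. If $B$ is finite then $m(\Omega)$ is finite, and so $\Omega$
is null by Lemma~\ref{lem:count}(c) applied to $P$.

Now suppose that $B$ acts on a cubing, and that the conclusion holds for
the stabilizer $B_q$ of each cube $q$. Let $\Omega_q$ be the inverse image
of $q$ under the map given by Lemma~\ref{lem:cube}. It is invariant under
$P\times B_q$, and is disjoint from $b\Omega_q$ whenever $b\notin B_q$.
Hence a fundamental domain for $B_q$ in $\Omega_q$ has pairwise disjoint
$B$-translates, and has finite measure by Lemma~\ref{lem:count}(b). Thus
$\Omega_q$ is a $(P,B_q)$-space, and there is a $P$-invariant
$B_q$-equivariant map $f_q:\Omega_q\to V$. Let $q$ run over
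representatives for the $B$-orbits of cubes, and define
$f(b\omega)=bf_q(\omega)$ for $b\in B$ and $\omega\in\Omega_q$. This is
the required map.
\end{proof}

\section{Intersection graphs and measure equivalence}\label{sec:graphs}

Say that a countable $J$-set $V$ is a {\sl Kazhdan set} for $J$ if
\begin{itemize}
\item[(K1)] each stabilizer $J_v$ is an infinite Kazhdan group;
\item[(K2)] $J_v\cap J_w$ has infinite index in $J_v$ whenever $v\neq w$;
\item[(K3)] $J\in\cC(V)$.
\end{itemize}
The {\sl intersection graph} $\Delta(V)$ has vertex set $V$, with distinct
vertices $v,w$ adjacent when $J_v\cap J_w$ is infinite.

\begin{theorem}\label{thm:invariant}
Let $V$ and $V'$ be Kazhdan sets for $J$ and $J'$. If $J$ and $J'$ are
measure equivalent, then $\Delta(V)$ and $\Delta(V')$ are isomorphic.
\end{theorem}

\begin{proof}
Let $\Omega$ be a space that realizes the equivalence. For $v\in V$ it is
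a $(J_v,J')$-space, so Proposition~\ref{prop:locate} gives a
$J_v$-invariant $J'$-equivariant map $f_v:\Omega\to V'$. Choose such a map
for one $v$ in each $J$-orbit, and define $\phi_\omega:V\to V'$ by
$\phi_\omega(gv)=f_v(g^{-1}\omega)$. This is well defined since $f_v$ is
$J_v$-invariant. Define $\psi_\omega:V'\to V$ symmetrically. For all
$g\in J$, $g'\in J'$, $v\in V$ and $v'\in V'$ we then have
\[ \phi_{gg'\omega}(gv)=g'\phi_\omega(v),\qquad
   \psi_{gg'\omega}(g'v')=g\psi_\omega(v'). \]

First we show that $\phi_\omega$ and $\psi_\omega$ are mutually inverse
for almost every $\omega$. Fix $v\in V$ and put
$u(\omega)=\psi_\omega\phi_\omega(v)$. The displayed equations show that
$u:\Omega\to V$ is $J'$-invariant and $J_v$-equivariant. Let $D'$ be a
fundamental domain for $J'$, and define a finite measure $\nu$ on $V$ by
$\nu(w)=m(D'\cap u^{-1}(w))$. Each $J$-translate of $D'$ is again a
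fundamental domain for $J'$, so $\nu$ is $J_v$-invariant by
Lemma~\ref{lem:count}(a). It is therefore supported on the finite
$J_v$-orbits, and by~(K2) the only such orbit is $\{v\}$. So $u=v$ almost
everywhere on $D'$, and hence on $\Omega$. Since $V$ is countable,
$\psi_\omega\phi_\omega$ is the identity for almost every $\omega$. By
symmetry so is $\phi_\omega\psi_\omega$.

It remains to consider edges. Suppose that $J_v\cap J_w$ is infinite and
that $J'_{v'}\cap J'_{w'}$ has finite order $k$, and let
\[ E=\{\omega:\phi_\omega(v)=v',\ \phi_\omega(w)=w'\}. \]
A point $\omega$ lies in $g'E$ exactly when $\phi_\omega(v)=g'v'$ and
$\phi_\omega(w)=g'w'$, which holds for at most $k$ elements $g'\in J'$.
So $E$ has finite measure by Lemma~\ref{lem:count}(b). But $E$ is
invariant under $J_v\cap J_w$, so it is null by Lemma~\ref{lem:count}(c).
There are only countably many choices of $v,w,v',w'$. Hence for almost
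every $\omega$ the bijection $\phi_\omega$ takes edges to edges, and by
symmetry so does its inverse.
\end{proof}

\section{Taut loop length spectra for $J(F)$}

Let $G$ be a group and let $s_1,\ldots,s_r$ be non-trivial elements of
$G$. Let $A$ be the free product of $G$ with the free group on
$a_1,\ldots,a_r$. The kernel $U$ of the projection $A\to G$ is freely
generated by the elements $ga_ig^{-1}$, for $g\in G$ and $1\leq i\leq r$.
In particular,
\[ C=\langle\, a_i,\ s_i^{-1}a_is_i : 1\leq i\leq r\,\rangle \]
is free on the $2r$ given generators. Identify these generators with a
basis, chosen once and for all, for a malnormal free subgroup of $K$ of
rank $2r$, and define
\[ J=J(G;s_1,\ldots,s_r)=A*_CK. \]
Put $V=J/K$. The Bass--Serre tree $T$ of the amalgam has vertex set
$J/A\sqcup V$. The definition of $\Delta(V)$ makes sense whether or not
$V$ is a Kazhdan set.

\begin{theorem}\label{thm:spectrum}
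Suppose that $s_1,\ldots,s_r$ generate $G$ and that the $2r$ elements
$s_i^{\pm1}$ are distinct. If $\Gamma$ is the corresponding simplicial
Cayley graph, then $H(\Delta(V))=H(\Gamma)$.
\end{theorem}

\begin{proof}
Write $\Delta$ for $\Delta(V)$. We start by reducing to a question about
subgroups of~$A$. Since $C$ is malnormal in $K$, no non-trivial element of
$J$ fixes two edges of $T$ that meet at a vertex in $V$. Thus if $v$ and
$w$ are adjacent in $\Delta$, the geodesic joining them in $T$ has no
interior vertex in $V$. In other words, they have a common neighbour
$u\in J/A$. So $\Delta$ is the union of the subgraphs $\Delta^u$, where
$\Delta^u$ is spanned by the neighbours of $u$ in~$T$.

Sending each $v\in V$ to the neighbour of $u$ in the same component of
$T-\{u\}$ defines a simplicial retraction $\Delta\to\Delta^u$. Moreover,
every embedded loop in $\Delta$ lies in a single $\Delta^u$. Otherwise two
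consecutive edges, meeting at $v$ say, would lie in $\Delta^u$ and
$\Delta^{u'}$ with $u\neq u'$, and the rest of the loop would give a path
in $T$ from $u$ to $u'$ avoiding their common neighbour $v$. The graphs
$\Delta^u$ are permuted transitively by $J$. Hence Lemma~\ref{lem:taut}
gives $H(\Delta)=H(\Lambda)$, where $\Lambda$ is the graph $\Delta^u$ for
$u=A$. The vertex set of $\Lambda$ is identified with $A/C$, and distinct
cosets $xC$ and $yC$ are adjacent when $xCx^{-1}\cap yCy^{-1}$ is
infinite.

Next we describe $\Lambda$ in terms of subtrees of a tree. The hypothesis
on the $s_i$ ensures that $(g,i)\mapsto\{g,gs_i\}$ is a bijection onto the
edge set of $\Gamma$. For $e=\{g,gs_i\}$ write $a_e=ga_ig^{-1}$, so that
the $a_e$ form a basis for $U$. The subgroup $C_g=gCg^{-1}$ is then
generated by those $a_e$ for which $e$ is incident on $g$. Since
$A=U\rtimes G$, the vertices of $\Lambda$ correspond bijectively to the
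pairs $(g,xC_g)$ with $g\in G$ and $xC_g\in U/C_g$. This pair corresponds
to the coset $xgC$, whose stabilizer in $A$ is $xC_gx^{-1}$.

Let $R$ be the Cayley tree of $U$ for this basis, and associate to
$(g,xC_g)$ the subtree of $R$ spanned by $xC_g$. We claim that two
distinct vertices $(g,xC_g)$ and $(h,yC_h)$ of $\Lambda$ are adjacent if
and only if their subtrees share an edge. Indeed, the axis of a
non-trivial element of $xC_gx^{-1}\cap yC_hy^{-1}$ lies in both subtrees.
Conversely, if both contain the edge from $z$ to $za_e$, then both
stabilizers contain $za_ez^{-1}$, which has infinite order. Note that in
this case $g\neq h$, because distinct cosets of $C_g$ are disjoint, and so
$e=\{g,h\}$.

It follows that $\pi(g,xC_g)=g$ defines a simplicial map
$\pi:\Lambda\to\Gamma$, and that for each $x\in U$ the formula
$\iota_x(g)=(g,xC_g)$ defines a simplicial map $\iota_x:\Gamma\to\Lambda$
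with $\pi\circ\iota_x$ equal to the identity. So each $\iota_x(\Gamma)$ is
a copy of $\Gamma$ onto which $\Lambda$ retracts. By
Lemma~\ref{lem:taut}(b), it now suffices to show that every taut loop in
$\Lambda$ lies in some $\iota_x(\Gamma)$.

Let $R_1,\ldots,R_l$ be the subtrees associated to the successive vertices
of a taut loop, so that cyclically consecutive subtrees share an edge.
Suppose that $R_i$ and $R_j$ are disjoint, and let $\varepsilon$ be an
edge of the shortest path in $R$ between them. Deleting the $i$th and
$j$th vertices from the loop leaves two non-empty arcs. For either arc,
the union of the corresponding subtrees is connected and meets both $R_i$
and $R_j$, so one of these subtrees contains $\varepsilon$. We obtain two
vertices, one on each arc, whose subtrees share an edge. They are joined
by a chord, contrary to Lemma~\ref{lem:taut}(a).

Thus the subtrees $R_i$ intersect pairwise, and by the Helly property for
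trees they have a common vertex $x$. Each vertex of the loop then has the
form $(g,xC_g)$, so the loop lies in $\iota_x(\Gamma)$.
\end{proof}

For $F\subseteq\nn$ we now define $J(F)$ to be
$J(G_L(S(F));s_1,\ldots,s_r)$, where the $s_i$ are the standard
generators, and we put $V(F)=J(F)/K$.

\begin{proposition}\label{prop:kset}
$V(F)$ is a Kazhdan set for $J(F)$.
\end{proposition}

\begin{proof}
The stabilizers are conjugates of $K$, so (K1) holds. A subgroup that
fixes distinct points $v,w\in V(F)$ fixes an edge of $T$ incident on $v$.
Since $C$ has infinite index in $K$, this gives~(K2).

For~(K3), write $\cC$ for $\cC(V(F))$. Free subgroups act freely on trees,
and so lie in~$\cC$. The Baumslag--Solitar group $BS(1,2)$ is an HNN
extension of $\zz$. Higman's group is the amalgam of
$\langle x_0,x_1,x_2\rangle$ and $\langle x_2,x_3,x_0\rangle$ over the
free group $\langle x_0,x_2\rangle$, and each of these two factors is an
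amalgam of two copies of $BS(1,2)$ over $\zz$. Using the corresponding
trees, we see that every subgroup isomorphic to $\pi_1(L)$ lies in $\cC$.
By Theorem~\ref{thm:leary}(a), so does $G=G_L(S(F))$. The group $A$ acts
on a tree with trivial edge stabilizers and with vertex stabilizers
conjugate to $G$, so $A\in\cC$. Finally, $K$ and $C$ fix a point of
$V(F)$, and so the action on $T$ shows that $J(F)\in\cC$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
There is a finite aspherical 2-complex $Z$ such that each $J(F)$ is the
deck group of an acyclic regular cover of $Z$.
\end{proposition}

\begin{proof}
Choose elements $\tilde s_i\in G_L(\emptyset)$ that map to the standard
generators of $G_L(\{0\})$, and put
$\tilde J=J(G_L(\emptyset);\tilde s_1,\ldots,\tilde s_r)$. Let $Z_G$ and
$Z_K$ be finite aspherical 2-complexes with fundamental groups
$G_L(\emptyset)$ and $K$, and let $Z_A$ be the wedge of $Z_G$ with $r$
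circles. The two inclusions of $C$ are realized by maps from a wedge of
$2r$ circles to $Z_A$ and to~$Z_K$. Let $Z$ be their double mapping
cylinder. It is a finite 2-complex with fundamental group $\tilde J$, and
it is aspherical because both maps are $\pi_1$-injective.

There is a natural surjection $\tilde J\to J(F)$, which is the identity on
$K$. The corresponding cover of $Z$ is a tree of spaces, whose underlying
tree is the Bass--Serre tree of $J(F)$. Its edge spaces, and its vertex
spaces over $Z_K$, are universal covers and so are contractible. Each
vertex space over $Z_A$ consists of copies of the cover of $Z_G$ with deck
group $G_L(S(F))$, joined by arcs in the pattern of a tree. These copies
are acyclic by Theorem~\ref{thm:leary}(b). The Mayer--Vietoris sequence
now shows that the whole cover is acyclic.
\end{proof}

\begin{proof} (Theorem~\ref{thm:main}).
Suppose that $J(F)$ and $J(F')$ are measure equivalent. By
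Proposition~\ref{prop:kset} and Theorem~\ref{thm:invariant}, the graphs
$\Delta(V(F))$ and $\Delta(V(F'))$ are isomorphic. By
Theorem~\ref{thm:spectrum} we have $H(\Gamma(S(F)))=H(\Gamma(S(F')))$, and
so $F=F'$ by Theorem~\ref{thm:kls}.

The cellular chain complex of the cover in Proposition~\ref{prop:acyclic}
is a resolution of $\zz$ of length two by finitely generated free
$\zz J(F)$-modules. So $J(F)$ has type $FP$, and it has the same integral
homology as $Z$. It contains the non-free group $K$, so its cohomological
dimension is exactly two.

Finally, $J(F)$ is generated by $K$ and the elements $s_i$, and
$K\cap s_iKs_i^{-1}$ is infinite since it contains $a_i$. Thus $K$ is
q-normal in the sense of Peterson and Thom, and
by~\cite[Theorem~5.6]{pt} the first $\ell^2$-Betti number of $J(F)$ is at
most that of $K$. The latter is zero because $K$ is a Kazhdan group. So
the $\ell^2$-Betti numbers of $J(F)$ vanish outside degree two, and the
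second is equal to $\chi(Z)$.
\end{proof}

\section{Poincar\'e duality groups and the reflection trick}

Fix $n\geq4$. The complex $Z$ is homotopy equivalent to a compact
orientable $n$-manifold $N$ with boundary, built from handles of index at
most two. Choose a triangulation of $N$ in which $\partial N$ is a flag
complex. By Proposition~\ref{prop:acyclic}, for each $F\subseteq\nn$ there
is an acyclic regular cover $N(F)$ of $N$ with deck group $J(F)$.

Let $W$ and $W(F)$ be the right-angled Coxeter groups defined by the flag
complexes $\partial N$ and $\partial N(F)$. The group $J(F)$ freely
permutes the Coxeter generators of $W(F)$, and we put
\[ \widehat J(F)=W(F)\rtimes J(F). \]
The covering map induces a homomorphism $\widehat J(F)\to W$ that is
trivial on $J(F)$. Let $\Pi(F)$ be the inverse image of the commutator
subgroup $[W,W]$. It has finite index in $\widehat J(F)$.

We use the following form of the reflection group trick, for which
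see~\cite{davis}, \cite[Chapters 8 and 11]{davbook}
and~\cite[Section~18]{ufp}. Gluing copies of $N$, indexed by $W$, along
the cells dual to the vertices of $\partial N$ produces an aspherical
manifold. Its quotient by $[W,W]$ is a closed aspherical $n$-manifold $M$.
The same construction applied to $N(F)$ and $W(F)$ produces an acyclic
manifold, which is a regular cover of $M$ with deck group $\Pi(F)$.
Consequently $\Pi(F)$ is an $n$-dimensional Poincar\'e duality group.

\begin{proposition}\label{prop:davis}
The set $\widehat V(F)=\widehat J(F)/K$ is a Kazhdan set for
$\widehat J(F)$, and its intersection graph is a disjoint union of copies
of $\Delta(V(F))$.
\end{proposition}

\begin{proof}
Condition (K1) is clear. Since $J(F)$ has finite cohomological dimension
it is torsion-free. It acts freely on the Coxeter generators, so no
non-trivial element of $J(F)$ preserves a non-empty finite set of them. We
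use this observation twice.

The group $\widehat J(F)$ acts on the Davis complex of $W(F)$, which is a
cubing of dimension~$n$. Its cubes correspond to the cosets
$w\langle I\rangle$, where $w\in W(F)$ and $I$ is a finite set of
commuting generators. The stabilizer of the cube $\langle I\rangle$ is the
semidirect product of $\langle I\rangle$ with the stabilizer of $I$ in
$J(F)$. This is $J(F)$ if $I$ is empty, and is finite otherwise. As $V(F)$
is a $J(F)$-invariant subset of $\widehat V(F)$,
Proposition~\ref{prop:kset} shows that $J(F)\in\cC(\widehat V(F))$, and
(K3) follows.

Now consider the projection $\widehat V(F)\to\widehat J(F)/J(F)$, whose
fibres are the translates of $V(F)$. If $g\in J(F)$ fixes the coset
$wJ(F)$, where $1\neq w\in W(F)$, then $gwg^{-1}=w$. So $g$ preserves the
set of generators that appear in a reduced word for $w$, and hence $g=1$.
Thus the stabilizers of two points in different fibres intersect
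trivially. On the other hand, a point of $V(F)$ has the same stabilizer in
$\widehat J(F)$ as in $J(F)$. This proves both (K2) and the assertion
about the intersection graph.
\end{proof}

\begin{proof} (Theorem~\ref{thm:pd}).
It remains to show that the groups $\Pi(F)$ are pairwise inequivalent. If
$\Pi(F)$ and $\Pi(F')$ are measure equivalent, then so are
$\widehat J(F)$ and $\widehat J(F')$. By Theorem~\ref{thm:invariant} and
Proposition~\ref{prop:davis}, a disjoint union of copies of $\Delta(V(F))$
is isomorphic to a disjoint union of copies of $\Delta(V(F'))$. Taking
disjoint copies of a graph does not change its taut loop length spectrum,
so Theorem~\ref{thm:spectrum} gives $H(\Gamma(S(F)))=H(\Gamma(S(F')))$.
By Theorem~\ref{thm:kls}, $F=F'$.
\end{proof}

\end{document}
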